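\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title{A short proof of the basis theorem for forward exchange matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zonotopal algebra attaches two spaces of polynomials to a list of vectors: a $\Dcal$-space, defined by differential equations, and a $\Pcal$-space, spanned by products of linear forms. Lenz constructed a canonical basis for the $\Dcal$-space that is dual to the standard basis for the $\Pcal$-space. His theorem covers the Dahmen--Micchelli space and, more generally, the spaces defined by any real realisation of a forward exchange matroid.

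We give a short, self-contained proof of the general theorem. Its main step is to differentiate a solution of the equations greedily along the list. This step replaces the piecewise polynomiality of splines, the central duality theorem, and the dimension theorem for placible sets of bases, on which the original proof depends.
\end{abstract}

\maketitle

\section{Introduction}

The polynomial pieces of the box spline of a list of vectors $X$ satisfy one differential equation for each cocircuit of $X$ \cite{BH}. Dahmen and Micchelli proved that the space $\Dcal(X)$ of solutions has dimension equal to the number of bases in $X$ \cite{DM}. It is dual to a space $\Pcal(X)$ that has an explicit basis of products of linear forms \cite{DR,Jia}. Further pairs of this kind were found by Holtz and Ron \cite{HR}, by Holtz, Ron, and Xu \cite{HRX}, and by Li and Ron \cite{LR}.

Lenz \cite{Lenz} associated such a pair with every set of bases $\BB'$ that has the forward exchange property. His main theorem \cite[Theorem~7.5]{Lenz} states that the two spaces are dual and that certain convolutions of splines form the dual basis. The central case is \cite[Theorem~4.2]{Lenz}. Gillespie later related these objects to the external order of Las Vergnas \cite{GilThesis,Gil,LV}.

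In this note we prove both theorems using only linear algebra and the basic calculus of distributions. The idea is as follows. Take a non-zero solution $f$ and go through $X$ in order. Differentiate in the current direction if the result is non-zero, and skip that direction otherwise. The skipped vectors turn out to be a basis in $\BB'$ together with its externally active elements, and what remains of $f$ is a non-zero constant. So no non-zero solution is orthogonal to the $\Pcal$-space. The same observation shows that Lenz's convolutions are polynomials. The classical dimension formula and duality theorem come out as special cases.

\subsection{Notation}
Throughout, $X=(x_1,\ldots,x_N)$ is a list of vectors that spans $U=\R^r$, where $r\ge1$. Repetitions and zero vectors are allowed. Entries are distinguished and ordered by their indices, and set notation refers to sublists. For $A\subseteq X$ and $x\in X$ we write $A_{\le x}:=\{a\in A: a\le x\}$, and similarly $A_{<x}$.

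A vector $x\in U$ gives a linear form $p_x\in\R[s_1,\ldots,s_r]$ and a directional derivative $D_x$. Put $p_Y:=\prod_{y\in Y}p_y$ and $D_Y:=\prod_{y\in Y}D_y$. We regard $f\in\R[t_1,\ldots,t_r]$ as a function on $U$ and use the pairing $\pair{p}{f}:=(p(\partial/\partial t)f)(0)$. Thus $\pair{p_Y}{f}=(D_Yf)(0)$.

\subsection{Matroids}
Let $\BB(X)$ be the set of bases of $U$ contained in $X$, and let $B=(b_1<\dots<b_r)\in\BB(X)$. An element $x\in X\setminus B$ is \emph{externally active} if $x\in\spa B_{\le x}$. These elements form the list $E(B)$, which includes all zero vectors. Put $S_i^B:=\spa(b_1,\ldots,b_i)$ and $S_0^B:=\{0\}$.

An element $x\in X$ that lies in $S_i^B\setminus S_{i-1}^B$ is externally active exactly when $x>b_i$. Hence $X\setminus E(B)$ is the disjoint union of the \emph{layers}
\begin{equation}\label{eq:layers}
 Z_i^B:=\{x\in X: x\in S_i^B\setminus S_{i-1}^B,\ x\le b_i\},\qquad i=1,\ldots,r.
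\end{equation}

\begin{Definition}[\cite{Lenz}]
A set $\BB'\subseteq\BB(X)$ has the \emph{forward exchange property} if $(B\setminus b_i)\cup x\in\BB'$ for all $B\in\BB'$, all $i$, and all $x\in Z_i^B$.
\end{Definition}

The set $\BB(X)$ itself clearly has this property.

\subsection{Zonotopal spaces}
Let $\BB'\subseteq\BB(X)$. A \emph{$\BB'$-cocircuit} is a minimal sublist of $X$ that meets every member of $\BB'$. Consider the equations
\begin{equation}\label{eq:system}
 D_Kf=0\quad\text{for every $\BB'$-cocircuit $K$.}
\end{equation}

\begin{Definition}[\cite{Lenz}]
For $B\in\BB(X)$ put $Q_B:=p_{X\setminus(B\cup E(B))}$. The spaces defined by $X$ and $\BB'$ are
\begin{align*}
 \Dcal(X,\BB')&:=\{f\in\R[t_1,\ldots,t_r]: f\text{ satisfies \eqref{eq:system}}\},\\
 \Pcal(X,\BB')&:=\spa\{Q_B:B\in\BB'\}.
\end{align*}
\end{Definition}

\subsection{Organisation of the article}
Section~\ref{sec:prelim} contains background on splines and three short lemmas on bases. In Section~\ref{sec:construction} we recall Lenz's distributions $R^B$. The main theorem is stated and proved in Section~\ref{sec:main} and specialised to the central spaces in Section~\ref{sec:central}. Section~\ref{sec:comparison} compares the argument with earlier work.

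\section{Preliminaries}\label{sec:prelim}

\subsection{Distributions and splines}
We identify functions with distributions by means of Lebesgue measure on $U$; see \cite{Schwartz} for background. A distribution whose partial derivatives of order $d+1$ all vanish is a polynomial of degree at most $d$. A distribution $f$ is \emph{homogeneous of degree $d$} if $f(\varphi(\cdot/c))=c^{d+r}f(\varphi)$ for all test functions $\varphi$ and all $c>0$. For polynomials this is the usual notion. Each $D_x$ lowers the degree by one.

Call a list $Y$ \emph{pointed} if $0$ is not in its convex hull. The \emph{multivariate spline} of a pointed list is the distribution
\[
 T_Y(\varphi):=\int_{[0,\infty)^Y}\varphi\Bigl(\sum_{y\in Y}\lambda_yy\Bigr)\,\mathrm d\lambda,
 \qquad T_\emptyset:=\delta_0 .
\]
Rescaling $\lambda$ shows that $T_Y$ is homogeneous of degree $\abs Y-r$. It is the convolution of the distributions $T_y$, $y\in Y$, and a derivative of a convolution may be applied to any one factor. By the fundamental theorem of calculus,
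\begin{equation}\label{eq:fundamental}
 D_xT_x=D_x(-T_{-x})=\delta_0\qquad\text{for }x\ne0.
\end{equation}

\subsection{The external closure}
The following operator is due to Las Vergnas \cite{LV}. For $A\subseteq X$ put
\[
 \cl A:=\{x\in X:x\in\spa A_{\le x}\}.
\]
For a basis we have $\cl B=B\cup E(B)$, so that
\begin{equation}\label{eq:Q}
 Q_B=p_{X\setminus\cl B}\qquad\text{and}\qquad X\setminus\cl B=\bigcup_{i=1}^r\,(Z_i^B\setminus b_i).
\end{equation}
The list $\cl A$ contains $A$ and has the same \emph{initial spans} $\spa A_{\le x}$. Therefore $A'\subseteq\cl A$ implies $\cl{A'}\subseteq\cl A$. We call $A$ \emph{closed} if $\cl A=A$, that is, if $x\in\spa A_{<x}$ implies $x\in A$.

\begin{Lemma}[Closed lists]\label{lem:closed}
A closed list that spans $U$ equals $\cl B$ for exactly one $B\in\BB(X)$.
\end{Lemma}

\begin{proof}
Let $A$ be such a list. The entries at which its initial spans jump form a basis $B$ with the same initial spans, so $\cl B=\cl A=A$. Conversely, a basis with closure $A$ has the same initial spans as $A$, and it consists of the entries at which they jump.
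\end{proof}

\begin{Lemma}[Transversals]\label{lem:transversal}
If $A\subseteq X$ meets every layer of a basis $B$, then $A$ contains a basis $C$ with $B\subseteq\cl C$.
\end{Lemma}

\begin{proof}
Choose $z_i\in A\cap Z_i^B$ for each $i$, and let $C$ consist of these vectors. By \eqref{eq:layers}, the vectors $z_1,\ldots,z_i$ span $S_i^B$ and none of them is greater than $b_i$. So $C$ is a basis and $b_i\in\cl C$.
\end{proof}

The next lemma is the only place where the forward exchange property is used. It is one direction of Gillespie's characterisation of that property \cite[Section~1]{Gil}.

\begin{Lemma}[Exchange]\label{lem:exchange}
Let $\BB'$ have the forward exchange property. If $B\in\BB'$, $C\in\BB(X)$, and $B\subseteq\cl C$, then $C\in\BB'$.
\end{Lemma}

\begin{proof}
Suppose $B\ne C$ and pick $c\in C\setminus B$. As $B\subseteq\cl C$, we have $\spa B_{<c}\subseteq\spa C_{<c}$, and the latter space does not contain $c$. So $c\notin E(B)$, and $c$ lies in some layer $Z_i^B$. The basis $(B\setminus b_i)\cup c$ belongs to $\BB'$, is contained in $\cl C$, and has a smaller sum of indices than $B$. Repeating this step, we must arrive at $C$.
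\end{proof}

\section{Construction of basis elements}\label{sec:construction}

Fix $B\in\BB(X)$. Split $Z_i^B$ into lists $P_i$ and $N_i$, according to whether the coefficient of $b_i$ in the basis $B$ is positive or negative. Note that $b_i\in P_i$. Following \cite[Section~3]{Lenz}, define
\begin{gather*}
 T_i^+:=(-1)^{\abs{N_i}}\,T_{P_i}*T_{-N_i},\qquad
 T_i^-:=(-1)^{\abs{P_i}}\,T_{-P_i}*T_{N_i},\\
 R^B:=(T_1^+-T_1^-)*\cdots*(T_r^+-T_r^-).
\end{gather*}
In \cite{Lenz} this distribution is written $R^B_{X\setminus E(B)}$.

Multiplying out gives a signed sum of splines $T_Y$, where $Y$ is a union of one of the lists $(P_i,-N_i)$ or $(-P_i,N_i)$ for each $i$. Every such $Y$ is pointed. Indeed, in a convex combination of its entries, the vectors from the highest layer that occurs have $b_i$-coefficients of the same sign, and these cannot cancel. So the convolutions are defined.

\begin{Lemma}[Derivatives]\label{lem:derivatives}
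Let $B\in\BB(X)$.
\begin{enumerate}
\item[(i)] $R^B$ is homogeneous of degree $\deg Q_B$.
\item[(ii)] If $Y\subseteq X$ contains a layer of $B$, then $D_YR^B=0$.
\item[(iii)] $D_{X\setminus\cl B}R^B=1/\abs{\det B}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each spline in the expansion of $R^B$ has degree $\abs{X\setminus E(B)}-r=\deg Q_B$. This proves (i).

Both $T_i^+$ and $T_i^-$ are convolutions with one factor $T_x$ or $-T_{-x}$ for each $x\in Z_i^B$. So \eqref{eq:fundamental} gives
\[
 D_{Z_i^B}(T_i^+-T_i^-)=\delta_0-\delta_0=0,\qquad
 D_{Z_i^B\setminus b_i}(T_i^+-T_i^-)=T_{b_i}+T_{-b_i}.
\]
The first identity proves (ii). The right-hand side of the second is $\varphi\mapsto\int_\R\varphi(\lambda b_i)\,\mathrm d\lambda$. By \eqref{eq:Q}, $D_{X\setminus\cl B}R^B$ is the convolution of these $r$ distributions. It sends $\varphi$ to $\int_{\R^r}\varphi(\sum_i\lambda_ib_i)\,\mathrm d\lambda=\abs{\det B}^{-1}\int_U\varphi$, which proves (iii).
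\end{proof}

\section{A basis for the generalised $\Dcal$-space}\label{sec:main}

In this section $\BB'\subseteq\BB(X)$ is any set of bases with the forward exchange property.

\begin{Theorem}[{\cite[Theorem 7.5]{Lenz}}]\label{thm:main}
For $B\in\BB'$, the distribution $R^B$ is a homogeneous polynomial of degree $N-r-\abs{E(B)}$. The families
\[
 \bigl(\abs{\det B}\,R^B\bigr)_{B\in\BB'}\qquad\text{and}\qquad (Q_B)_{B\in\BB'}
\]
are bases for $\Dcal(X,\BB')$ and $\Pcal(X,\BB')$, respectively, and they are dual to each other under $\pair{\cdot}{\cdot}$. In particular, $f\mapsto\pair{\cdot}{f}$ is an isomorphism $\Dcal(X,\BB')\to\Pcal(X,\BB')^*$.
\end{Theorem}

\begin{Example}
Let $X=(e_1,e_2,e_1+e_2)$ and $\BB'=\{B,C\}$, where $B=(x_1,x_2)$ and $C=(x_1,x_3)$. The $\BB'$-cocircuits are $(x_1)$ and $(x_2,x_3)$, so $\Dcal(X,\BB')=\spa\{1,t_2\}$. We have $\cl B=X$ and $\cl C=C$. The dual bases are $R^B=1$, $R^C=t_2$ and $Q_B=1$, $Q_C=s_2$.

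Applied to $f=t_2+5$, the procedure from the introduction skips $x_1$, differentiates along $x_2$, and skips $x_3$. The skipped list is $\cl C$, and the constant that remains is $\pair{Q_C}{f}=1$.
\end{Example}

We prove the theorem by means of three lemmas. The first is the main step.

\begin{Lemma}[Greedy differentiation]\label{lem:greedy}
Let $f$ be a non-zero distribution that satisfies \eqref{eq:system}. Then $D_{X\setminus\cl C}f$ is a non-zero constant for some $C\in\BB'$.
\end{Lemma}

\begin{proof}
Put $f_0:=f$. For $k=1,\ldots,N$, put $f_k:=D_{x_k}f_{k-1}$ if this derivative is non-zero. Otherwise put $f_k:=f_{k-1}$ and say that $x_k$ is \emph{skipped}. Let $A$ be the list of skipped entries, so that $f_N=D_{X\setminus A}f\neq0$. Since derivatives commute,
\begin{equation}\label{eq:stay}
 D_{x_j}f_k=0\qquad\text{whenever $x_j\in A$ and $k\ge j$.}
\end{equation}
If $x_k\in\spa A_{<x_k}$, then \eqref{eq:stay} gives $D_{x_k}f_{k-1}=0$, so $x_k\in A$. Thus $A$ is closed.

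As $D_{X\setminus A}f\ne0$, the list $X\setminus A$ contains no $\BB'$-cocircuit. It therefore misses some $B\in\BB'$, that is, $B\subseteq A$. In particular $A$ spans $U$, so $f_N$ is constant by \eqref{eq:stay}. Lemma~\ref{lem:closed} gives a basis $C$ with $A=\cl C$, and $C\in\BB'$ by Lemma~\ref{lem:exchange}.
\end{proof}

\begin{Lemma}[Inclusion]\label{lem:inclusion}
For $B\in\BB'$, the distribution $R^B$ is a homogeneous polynomial of degree $\deg Q_B$, and it lies in $\Dcal(X,\BB')$.
\end{Lemma}

\begin{proof}
Let $K$ be a $\BB'$-cocircuit. If $X\setminus K$ met every layer of $B$, it would contain a member of $\BB'$ by Lemmas~\ref{lem:transversal} and~\ref{lem:exchange}, which is impossible. So $K$ contains a layer, and $D_KR^B=0$ by Lemma~\ref{lem:derivatives}(ii). Thus $R^B$ satisfies \eqref{eq:system}.

Now let $g$ be a partial derivative of $R^B$ of order $\deg Q_B+1$. It also satisfies \eqref{eq:system}. By Lemma~\ref{lem:derivatives}(i), $g$ and all its derivatives are homogeneous of negative degree, so none of them is a non-zero constant. Lemma~\ref{lem:greedy} forces $g=0$. Hence $R^B$ is a polynomial, and it is homogeneous of the stated degree.
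\end{proof}

\begin{Lemma}[Duality]\label{lem:duality}
For $B,C\in\BB'$ we have $\pair{Q_C}{R^B}=\delta_{B,C}/\abs{\det B}$.
\end{Lemma}

\begin{proof}
For $B=C$ this is Lemma~\ref{lem:derivatives}(iii). Conversely, suppose that $\pair{Q_C}{R^B}\ne0$. By Lemma~\ref{lem:derivatives}(ii), $\cl C$ meets every layer of $B$, so Lemma~\ref{lem:transversal} gives $\cl B\subseteq\cl C$. Homogeneous polynomials of different degrees pair to zero, so $\deg Q_C=\deg Q_B$, that is, $\abs{\cl C}=\abs{\cl B}$. Hence $\cl B=\cl C$, and $B=C$ by Lemma~\ref{lem:closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:inclusion} and~\ref{lem:duality}, the two families lie in the respective spaces and are biorthogonal. So both are linearly independent, and the $Q_B$ span $\Pcal(X,\BB')$ by definition. For $f\in\Dcal(X,\BB')$, the polynomial
\[
 f-\sum_{B\in\BB'}\pair{Q_B}{f}\,\abs{\det B}\,R^B
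\]
satisfies \eqref{eq:system} and pairs to zero with $Q_C$ for every $C\in\BB'$. By Lemma~\ref{lem:greedy} it is zero. So the $R^B$ span $\Dcal(X,\BB')$.
\end{proof}

\section{The central spaces}\label{sec:central}

The Dahmen--Micchelli space is $\Dcal(X)=\Dcal(X,\BB(X))$. The central $\Pcal$-space is usually defined without reference to the order, as
\[
 \Pcal(X):=\spa\{p_Y: Y\subseteq X,\ X\setminus Y\text{ spans }U\}.
\]
It equals $\Pcal(X,\BB(X))$ by a result of Dyn and Ron \cite{DR}. We include the standard argument, so that the central theorem is also proved in full.

\begin{Corollary}[{\cite[Theorem 4.2]{Lenz}}]
The families $(\abs{\det B}\,R^B)_{B\in\BB(X)}$ and $(Q_B)_{B\in\BB(X)}$ are dual bases for $\Dcal(X)$ and $\Pcal(X)$.
\end{Corollary}

\begin{proof}
Each $Q_B$ lies in $\Pcal(X)$. By Theorem~\ref{thm:main}, it remains to express $p_Y$ in terms of the $Q_B$ when $A:=X\setminus Y$ spans $U$. We use induction on the sum of the indices in $Y$.

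If $A$ is closed, then $p_Y$ is some $Q_B$ by Lemma~\ref{lem:closed}. Otherwise some $y\in Y$ can be written as $\sum_{a\in A_{<y}}c_aa$, and then $p_Y=\sum_ac_a\,p_{(Y\setminus y)\cup a}$. Whenever $c_a\ne0$, the list $(Y\setminus y)\cup a$ has a smaller sum of indices, and its complement $(A\setminus a)\cup y$ still spans $U$.
\end{proof}

\section{Comparison with previously known proofs}\label{sec:comparison}

The proof in \cite{Lenz} passes through the following three stages, all of which are avoided here.
\begin{enumerate}
\item Polynomiality of $R^B$ is deduced from the piecewise polynomiality of multivariate splines. For this, $R^B$ is identified with a local piece by means of Farkas' lemma \cite[Proposition~3.3]{Lenz}.
\item The central case is deduced from the known basis for $\Pcal(X)$ and the known duality between $\Pcal(X)$ and $\Dcal(X)$ \cite{DR,Jia}.
\item In the general case, $\BB'$ is shown to be placible \cite[Lemma~7.14]{Lenz}. The dimension theorem of de Boor, Ron, and Shen \cite{BRS} then gives $\dim\Dcal(X,\BB')=\abs{\BB'}$.
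\end{enumerate}
Lemma~\ref{lem:greedy} supplies both polynomiality and spanning, for all $\BB'$ at once. We do not recover the description of $R^B$ as a local piece of a spline, which is not part of either theorem.

Several ingredients are not new. The distributions $R^B$, the computations in Lemma~\ref{lem:derivatives}(ii) and (iii), and the idea of choosing one vector from each layer are Lenz's. Related constructions for partition functions are due to De Concini, Procesi, and Vergne; see \cite{DPV} and \cite[Remark~3.1]{Lenz}. Lemma~\ref{lem:closed} is a special case of a bijection in \cite[Section~3]{Gil}.

Differentiating until a constant remains is dual to the classical argument that $\Pcal(X)$ and the cocircuit ideal together span the polynomial ring; see \cite{DR} and \cite[Section~3]{HR}. An elementary proof of the central dimension formula is also given in \cite{DP}. What Lemma~\ref{lem:greedy} adds is that following the order of $X$ leads directly to one of the operators $Q_C$ with $C\in\BB'$, and that this works for distributions.

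The closest work after \cite{Lenz} is Gillespie's thesis \cite{GilThesis}, which we know through its summary in \cite{Gil}. It describes the derivatives of Lenz's basis in terms of the external order and obtains an algorithm for computing that basis.

\begin{Remark}
Working with $\cl B$ in place of $E(B)$ also settles a small point in the original argument. The proof of \cite[Lemma~4.7]{Lenz} ends by treating an inclusion between equally large sets of externally active elements of distinct bases as a contradiction. Such sets can coincide: for $X=(e_1,e_2,e_1+e_2)$, neither $(x_1,x_3)$ nor $(x_2,x_3)$ has an externally active element. The closures of distinct bases are always distinct, and this is what Lemma~\ref{lem:duality} uses.
\end{Remark}

\end{document}
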